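\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}

\title[Gorenstein biliaison for rooted bipartite graphs]{Gorenstein biliaison for toric ideals of bipartite graphs via ordered roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantinescu and Gorla proved that the toric ideal of a bipartite graph lies in the G-biliaison class of a complete intersection. We give a short proof by a single induction on the number of edges. It uses no Gr\"obner bases and no prior result on the Cohen-Macaulayness of toric ideals, and it needs fewer elementary G-biliaisons than the graph has vertices.
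\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a polynomial ring over a field $\KK$. Kleppe, Migliore, Mir\'o-Roig, Nagel, and Peterson~\cite{KMMNP} asked whether each homogeneous Cohen-Macaulay ideal of $S$ can be joined to a complete intersection by Gorenstein links. Positive answers are known for Gorenstein ideals~\cite{CDH}, determinantal ideals~\cite{KMMNP}, \cite{Ha}, \cite{Go}, ideals of vertex decomposable complexes~\cite{NR}, and geometrically vertex decomposable ideals~\cite{KR}. The recent preprint~\cite{So} treats monomial ideals and ideals of dimension at most two, over an infinite field. A common strategy is to place the ideal in a larger family, in which each member is one elementary G-biliaison away from a smaller member. The amount of work then depends on the choice of the family.

This paper concerns the toric ideal $P(G)$ of a bipartite graph $G$. Constantinescu and Gorla~\cite{CG} proved that $P(G)$ is in the G-biliaison class of a complete intersection, using a family of ideals indexed by path ordered matchings. To show that these ideals are Cohen-Macaulay and generically Gorenstein, they compute Gr\"obner bases and construct a second chain of biliaisons between the initial ideals. Along that chain they propagate the Cohen-Macaulay property of an initial ideal of $P(G)$, which comes from the theory of regular triangulations. Building on their work, Cummings, Da Silva, Rajchgot, and Van Tuyl~\cite{CDRV} showed that $P(G)$ is geometrically vertex decomposable, which gives another proof when combined with~\cite{KR}. See~\cite{CD} for further developments of that method.

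We use a family indexed by ordered lists of vertices, which we call roots. The ideal of a list is obtained by adding to $P(G)$ one monomial for each walk from a root to a later root. Its height and its generic reducedness are controlled by counting the connected components of a subgraph (Lemma~\ref{lem:primes}), and this count replaces all the work on initial ideals. The inductive step deletes any edge at the last root and, unless that edge splits off as a linear generator, appends its other endpoint to the list. Cohen-Macaulayness comes out of the same induction. We obtain the theorem of Constantinescu and Gorla over any field, with a bound on the number of steps which does not depend on the number of edges (Theorem~\ref{thm:main}). Their additional results on initial ideals are neither used nor reproved.

Three ideas are taken from~\cite{CG}: passing through sums of a monomial ideal and the toric ideal of a subgraph, gluing two walks to compare generators, and splitting off a variable. The algebraic mechanism of Lemma~\ref{lem:rows} is familiar from \cite{Ha}, \cite{Go}, and~\cite{KR}. The order in which we visit the edges is that of a depth-first search; other graph traversals are used in~\cite{KT} to dissect the polytope associated to $G$. Our contribution is the family of ideals and the direct treatment of its minimal primes.

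\section{Notation and preliminaries}

Throughout, $\KK$ is an arbitrary field and $G$ is a finite simple bipartite graph with $n$ vertices, $q$ edges, and a fixed bipartition $V(G)=V_1\sqcup V_2$. We do not assume that $G$ is connected, and isolated vertices count as components. The edges of $G$ are the variables of the standard graded polynomial ring $S=\KK[E(G)]$. The \emph{toric ideal} $P(G)$ is the kernel of
\[
S\longrightarrow \KK[x_v : v\in V(G)],\qquad \{u,v\}\longmapsto x_ux_v,
\]
so it is prime. The graph $G\setminus e$ is obtained by deleting the edge $e$ and keeping all the vertices. An ideal attached to a subgraph and its extension to $S$ are denoted by the same symbol.

Walks have a direction, may repeat edges, and may have length zero. For a walk $w$, let $w^+$ be the product of the edges that $w$ traverses from $V_1$ to $V_2$, and let $w^-$ be the product of those that it traverses from $V_2$ to $V_1$, both with multiplicity. If $wz$ denotes the concatenation of two walks and $\overline{w}$ the reverse of $w$, then
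\[
(wz)^{\pm}=w^{\pm}z^{\pm}\qquad\text{and}\qquad \overline{w}^{\,\pm}=w^{\mp}.
\]
We need only the following elementary facts on toric ideals.

\begin{proposition}[\cite{V1}, \cite{V2}]\label{prop:basics}
Let $G$ be a bipartite graph with $k$ components.
\begin{enumerate}
\item For every closed walk $w$, the binomial $w^+-w^-$ is homogeneous and lies in $P(G)$. The binomials of the cycles of $G$ generate $P(G)$.
\item $\dim S/P(G)=n-k$, the rank of the incidence matrix of $G$.
\end{enumerate}
\end{proposition}

We turn to liaison. A proper ideal $J\subset S$ is \emph{Cohen-Macaulay} if $S/J$ is, and in that case $J$ is unmixed. It is \emph{generically Gorenstein} if $(S/J)_\pp$ is Gorenstein for each minimal prime $\pp$ of $J$.

\begin{definition}[\cite{Ha}, Section 3]
Let $I,I'\subset S$ be unmixed homogeneous ideals of height $c$. Suppose that $I\cap I'$ contains a homogeneous, Cohen-Macaulay, generically Gorenstein ideal $J$ of height $c-1$, and that $I/J\cong (I'/J)(-h)$ as graded $S/J$-modules. Then $I$ is obtained from $I'$ by an \emph{elementary G-biliaison} of degree $h$ on $J$. These operations generate an equivalence relation, called \emph{G-biliaison}.
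\end{definition}

Two such ideals $I,I'$ are \emph{directly G-linked} if $H:I=I'$ and $H:I'=I$ for some homogeneous Gorenstein ideal $H\subseteq I\cap I'$ of height $c$. Direct G-links generate the relation of \emph{G-liaison}. As in~\cite{CG}, the next result serves only to translate the conclusion from G-biliaison to G-liaison.

\begin{theorem}[\cite{KMMNP}, \cite{Ha}]\label{thm:twolinks}
Two ideals related by an elementary G-biliaison are joined by a sequence of two direct G-links.
\end{theorem}

\begin{remark}\label{rem:variable}
Let $S=S'[e]$, where $e$ is a variable. For an ideal $J\subset S'$ we have $S/JS=(S'/J)[e]$ and $S/(JS+(e))=S'/J$. Hence both operations $J\mapsto JS$ and $J\mapsto JS+(e)$ preserve the properties of being unmixed, Cohen-Macaulay, or generically Gorenstein. The first preserves heights and the second raises them by one. Either operation, applied to the three ideals of an elementary G-biliaison, gives an elementary G-biliaison of the same degree.
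\end{remark}

\section{G-biliaison of ideals of rooted graphs}

All our biliaisons come from matrices with two rows whose $2\times2$ minors vanish modulo $J$. We begin with this construction.

\begin{lemma}\label{lem:rows}
Let $J\subset S$ be a homogeneous, Cohen-Macaulay, generically Gorenstein ideal of height $c-1$. Let $f_w,g_w$, for $w$ in a set $W$, be homogeneous polynomials such that
\[
\deg f_w=\deg g_w+h\quad\text{and}\quad f_wg_z-f_zg_w\in J\qquad\text{for all } w,z\in W.
\]
Assume that $I=J+(f_w:w\in W)$ is a proper ideal of height at least $c$, and that $I'=J+(g_w:w\in W)$ is Cohen-Macaulay of height $c$. Then $I$ is Cohen-Macaulay of height $c$, and it is obtained from $I'$ by an elementary G-biliaison of degree $h$ on $J$.
\end{lemma}

\begin{proof}
The associated primes of $J$ have height $c-1$, so $J:I=J:I'=J$. For any finite linear combination with coefficients $a_w\in S$ and any $z\in W$ we have
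\[
g_z\sum a_wf_w\equiv f_z\sum a_wg_w \pmod J .
\]
Thus $\sum a_wf_w\in J$ if and only if $\sum a_wg_w\in J$, and $f_w\mapsto g_w$ defines an isomorphism $I/J\cong(I'/J)(-h)$.

Let $d=\dim S/J$. The depth lemma for $0\to I'/J\to S/J\to S/I'\to0$ gives $\depth I'/J\geq d$, so $\depth I/J\geq d$. The corresponding sequence for $I$ then gives $\depth S/I\geq d-1\geq\dim S/I$. Hence $I$ is Cohen-Macaulay of height $c$, and in particular unmixed.
\end{proof}

Here is the family of ideals on which the induction runs.

\begin{definition}
Let $\uu=(u_1,\dots,u_r)$ be a list of distinct vertices of $G$, called \emph{roots}. Set
\[
I(G,\uu)=P(G)+\big(w^+ : w \text{ is a walk in $G$ from $u_i$ to $u_j$ for some } i<j\big).
\]
\end{definition}

If no two roots lie in the same component, then $I(G,\uu)=P(G)$.

\begin{example}
Let $G$ be the complete bipartite graph with $V_1=\{1,2\}$ and $V_2=\{3,4,5\}$, with edges $a_j=\{1,j\}$ and $b_j=\{2,j\}$. Put $J=(a_4b_5-a_5b_4)$. Then
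\begin{align*}
P(G)=I(G,(1))&=J+(a_4b_3-a_3b_4,\ a_5b_3-a_3b_5),\\
I(G\setminus a_3,(1,3))&=J+(a_4b_3,\ a_5b_3),\\
I(G\setminus \{a_3,b_3\},(1,3,2))&=J+(a_4,\ a_5)=(a_4,a_5).
\end{align*}
By Lemma~\ref{lem:rows}, consecutive ideals are related by elementary G-biliaisons on $J$, of degree $0$ and $1$ respectively.
\end{example}

The next lemma provides the height bound and the generic Gorenstein property required in Lemma~\ref{lem:rows}.

\begin{lemma}\label{lem:primes}
Let $\pp$ be a prime ideal containing $I=I(G,\uu)$. Then $\height\pp\geq q-n+r$. If equality holds, then $(S/I)_\pp$ is a field.
\end{lemma}

\begin{proof}
Let $Z$ be the subgraph consisting of all the vertices of $G$ and of the edges which do not belong to $\pp$. Let $k$ be its number of components. A walk $w$ in $Z$ has $w^+\notin\pp$, so it cannot go from a root to a later root. Hence the roots lie in distinct components of $Z$, and $k\geq r$. Moreover $\pp$ contains the prime ideal
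\[
\qq=P(Z)+(e : e\in E(G)\setminus E(Z)),
\]
which has height $q-n+k$ by Proposition~\ref{prop:basics}. This proves the inequality.

If equality holds, then $\pp=\qq$ and $k=r$, so every component of $Z$ contains a root. We claim that $IS_\pp=\pp S_\pp$. As $P(Z)\subseteq I$, it suffices to show that each edge $e\notin E(Z)$ lies in $IS_\pp$. Join both endpoints of $e$ to roots by walks in $Z$. After a reversal if necessary, this gives a walk $w$ from $u_i$ to $u_j$ with $i\leq j$, which traverses $e$ once and otherwise stays in $Z$. One of the monomials $w^+,w^-$ is a unit of $S_\pp$, and the other is $e$ times a unit. In particular $w^+-w^-\notin\pp$, so $w$ is not closed. Therefore $i<j$ and $w^+\in I\subseteq\pp$. It follows that $w^+$ is $e$ times a unit, and $e\in IS_\pp$.
\end{proof}

We now describe the effect of deleting an edge $e=\{v,u_r\}$ at the last root. The vertex $v$ may or may not be a root. We view $e$ also as a walk from $v$ to $u_r$, so that $\{e^+,e^-\}=\{e,1\}$. Let $W$ be the set of walks in $G\setminus e$ from a root to $v$. For $w\in W$ put
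\[
f_w=\begin{cases} w^+e^+-w^-e^- & \text{if $w$ starts at $u_r$,}\\ w^+e^+ &\text{otherwise.}\end{cases}
\]
This is the element of $I(G,\uu)$ given by the walk $we$. It is homogeneous of degree $\deg w^++\deg e^+$.

\begin{lemma}\label{lem:delete}
With this notation, let $J=I(G\setminus e,\uu)$. Then:
\begin{enumerate}
\item $I(G,\uu)=J+(f_w : w\in W)$.
\item $f_wz^+-f_zw^+\in J$ for all $w,z\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\supseteq$ is clear. Conversely, a cycle of $G$ either avoids $e$ or, up to its direction and starting point, equals $we$ for some $w\in W$ starting at $u_r$. So its binomial lies in $J$ or equals $\pm f_w$. Next let $y$ be a walk from $u_i$ to $u_j$ with $i<j$. If $y$ avoids $e$, then $y^+\in J$. Otherwise $y$ visits $u_r$, and we let $y_0$ be the part of $y$ up to its first visit. Either $y_0$ avoids $e$, or $y_0=we$ with $w\in W$. Since $i<r$, we get $y_0^+\in J$ or $y_0^+=f_w$. This suffices, because $y_0^+$ divides $y^+$.

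(2) If neither walk starts at $u_r$, the expression is zero. By symmetry we may then assume that $z$ starts at $u_r$. Let $w$ start at $u_i$. Then $y=w\overline{z}$ is a walk in $G\setminus e$ from $u_i$ to $u_r$, with $y^+=w^+z^-$ and $y^-=w^-z^+$. Hence
\[
f_wz^+-f_zw^+=\begin{cases} e^-(y^+-y^-) & \text{if } i=r,\\ e^-y^+ & \text{if } i<r,\end{cases}
\]
which lies in $J$ in both cases.
\end{proof}

The three lemmas combine into one induction.

\begin{theorem}\label{thm:rooted}
Assume that every component of $G$ contains a root and that $I=I(G,\uu)$ is a proper ideal. Then $I$ is Cohen-Macaulay of height $c=q-n+r$. It is obtained from an ideal generated by variables by at most $n-r$ elementary G-biliaisons, each of degree $0$ or $1$.
\end{theorem}

\begin{proof}
We argue by induction on $q$, using Remark~\ref{rem:variable} to pass from $\KK[E(G\setminus e)]$ to $S$. If $q=0$, then $r=n$ and $I=0$, which is generated by the empty set of variables.

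Let $q>0$. Isolated vertices are roots, and discarding them changes neither $I$ nor $n-r$. So we may assume that there is an edge $e=\{v,u_r\}$. Let $W$, $f_w$, and $J\subseteq I$ be as in Lemma~\ref{lem:delete}. Each component of $G\setminus e$ contains a root or $v$. If $W\neq\emptyset$, then each of them contains a root, so the induction hypothesis applies to $J$, and $J$ is Cohen-Macaulay of height $c-1$.

\emph{Case 1: $w^+=1$ for some $w\in W$.} A walk alternates between $V_1$ and $V_2$, so $w$ has length at most one. As $G$ is simple and $w$ avoids $e$, it does not start at $u_r$. Thus $f_w=e^+$, and $e^+=e$ because $I$ is proper. By Lemma~\ref{lem:delete}(2) we have $f_z\equiv ez^+ \pmod J$ for all $z\in W$. Hence $I=J+(e)$, and the result for $I$ follows from the result for $J$.

\emph{Case 2: $w^+\neq1$ for all $w\in W$.} Then $v$ is not a root, since otherwise $W$ would contain a walk of length zero. The ideal
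\[
I'=I\big(G\setminus e,(u_1,\dots,u_r,v)\big)=J+(w^+ : w\in W)
\]
is generated in positive degrees, so the induction hypothesis applies to it. It is Cohen-Macaulay of height $(q-1)-n+(r+1)=c$, and it is reached from an ideal generated by variables in at most $n-r-1$ steps of the required kind.

If $W=\emptyset$, then $I=J=I'$ and we are done. Otherwise $J$ is Cohen-Macaulay of height $c-1$. Lemma~\ref{lem:primes} for $G\setminus e$ shows that $J$ is generically Gorenstein, and the same lemma for $G$ shows that $\height I\geq c$. By Lemma~\ref{lem:delete} we may apply Lemma~\ref{lem:rows} with $g_w=w^+$. Therefore $I$ is Cohen-Macaulay of height $c$, and it is obtained from $I'$ by one elementary G-biliaison of degree $\deg e^+\in\{0,1\}$.
\end{proof}

The main theorem of~\cite{CG} is the case of one root in each component.

\begin{theorem}\label{thm:main}
Let $G$ be a bipartite graph with $n$ vertices and $k$ components. Then $P(G)$ is obtained from an ideal generated by variables by at most $n-k$ elementary G-biliaisons. In particular, $P(G)$ lies in the G-biliaison class, and hence in the G-liaison class, of a complete intersection.
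\end{theorem}

\begin{proof}
Let $\uu$ consist of one vertex from each component of $G$. Then $I(G,\uu)=P(G)$ is a proper ideal, and Theorem~\ref{thm:rooted} applies. The statement on G-liaison follows from Theorem~\ref{thm:twolinks}.
\end{proof}

Along the way we have reproved that $P(G)$ is Cohen-Macaulay. We also see that the biliaisons involve only reduced schemes.

\begin{corollary}
The ideals $I(G,\uu)$ of Theorem~\ref{thm:rooted} are radical.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rooted}, each associated prime of $I(G,\uu)$ has height $q-n+r$. By Lemma~\ref{lem:primes}, the localization of $S/I(G,\uu)$ at such a prime is a field.
\end{proof}

\end{document}
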